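\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\title[The tiling theorem for the elliptic beta integral]{A short proof of the tiling theorem for limits of the elliptic hypergeometric beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fob}{\mathit{fob}}
\newcommand{\sob}{\mathit{sob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
In this article we give a short proof of the main theorem of \cite{vdB}, which organizes the limits of the elliptic beta integral as $p\to0$ along a geometric sequence. The theorem tiles the space of exponents by simplices and cross polytopes. On each tile it tells where the integrand is largest, where it is smallest, and where it has the size of the integral. The original proof uses the affine Weyl group of type $E_6$ and a computer enumeration of polytopes. We use neither: the tiling follows from three sums of squares, and the behavior of the integrand from the concavity of one piecewise linear function.
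\end{abstract}

\maketitle

\section{Introduction}
Many classical basic hypergeometric identities are limits, as $p\to0$, of Spiridonov's elliptic beta integral \cite{Spi}. To take such a limit one writes the six parameters as $t_r=u_rp^{\alpha_r}$ and rescales the integration variable by $p^{-\zeta}$. Given $\alpha$, one has to find the value of $\zeta$ for which the integrand has the same size as the integral. One also has to know whether the integrand is maximal or minimal there, since this indicates whether to look for a series or for an integral.

Van de Bult and Rains \cite{vdBR1} treated the vectors $\alpha$ in a bounded polytope, which they cut into pieces of three kinds. The same pieces govern their limits of biorthogonal functions \cite{vdBR2}. In \cite{vdB} van de Bult let $p$ run through a geometric sequence, which admits all rational $\alpha$ and leads to bilateral sums such as the very well poised ${}_6\psi_6$. His classification culminates in \cite[Theorem 12.3]{vdB}, which tiles the whole space of exponents and answers both questions on each tile. This is the theorem we prove, as Theorem \ref{thmmain} below. The results of \cite{vdB} on interchanging limits with sums and integrals are independent of it, and we neither use nor reprove them.

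The only earlier proof we know is the one in \cite[Sections 9--12]{vdB}. It first determines the entire zero set of the leading term of the asymptotics, in the six-dimensional space of pairs $(\alpha;\zeta)$. This takes eight cases on a fundamental domain for an extension of the affine Weyl group of type $E_6$, followed by a computer calculation of 72 polytopes, which are glued into 14. The next term of the asymptotics is then evaluated on each of these. The extrema are found by a separate study of the jumps of a second derivative, and the tiling is verified by finding the neighbor across every facet.

Our proof never determines the zero set. On every tile, moved to a standard position, one and the same formula gives the asymptotics for $\zeta$ between the proposed value and $\frac12$. At the proposed value its terms cancel. Beyond that value the leading term is monotone, by a concavity argument, and one specialization of the $u_r$ excludes any second solution. The remaining values of $\zeta$ follow by reflection. The argument applies equally on the boundaries of the tiles.

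Several ingredients come from earlier work, although we prove all that we use. Our standard tiles are those of \cite{vdBR1}, and the group by which we move them is essentially the group of translations and a flip from \cite{vdBR2}. Section \ref{secasym} is a version of \cite[Theorem 5.1 and Lemma 10.1]{vdB} and of the elementary part of \cite[Lemma 10.2]{vdB}. Differentiation in $\zeta$ and the reflection $\zeta\mapsto\frac12-\zeta$ are used in the proof of \cite[Theorem 10.3]{vdB}, and a special case of our formula \eqref{eqF} occurs in the proof of \cite[Lemma 11.2]{vdB}. For the tiling we use Delaunay's empty spheres \cite{Del}. The vertices form a translate of Coxeter's lattice $A_5^2$ \cite{Cox}. Delaunay decompositions of Coxeter lattices have been studied by Baranovskii, Anzin and others (see \cite{DSV}), and we claim no novelty for this one.

The next section fixes the notation. Section \ref{secasym} gives the asymptotics of the integrand and their symmetries, and Section \ref{sectiles} constructs the tiling. Section \ref{secone} contains the main calculation. In the final section we state and deduce the theorem, and give two examples.

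\section{Theta functions, elliptic gamma functions and the beta integral}\label{secnot}
In this section we recall the functions involved and the quantities to be determined. For $0<|p|,|q|<1$ put
\[
(y;q)=\prod_{k\geq0}(1-q^ky),\qquad \theta(y;q)=(y;q)(q/y;q),\qquad
\Gamma(y)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/y}{1-p^jq^ky}.
\]
Then $\theta(qy;q)=-y^{-1}\theta(y;q)$ and $\Gamma(py)=\theta(y;q)\Gamma(y)$.

Let $H=\{\alpha\in\R^6~|~\sum_r\alpha_r=1\}$. For $\alpha\in H$, $\zeta\in\R$ and $u_1\cdots u_6=q$ we consider the normalized integrand
\begin{equation}\label{eqI}
I=\frac{\prod_{r=1}^6\Gamma(p^{\alpha_r-\zeta}u_rz)\,\Gamma(p^{\alpha_r+\zeta}u_r/z)}
{\Gamma(p^{-2\zeta}z^2)\,\Gamma(p^{2\zeta}z^{-2})\prod_{r<s}\Gamma(p^{\alpha_r+\alpha_s}u_ru_s)}.
\end{equation}
We set $p=xq^v$ and let $v\to\infty$. The notation $f\asymp1$ means that $|f|$ stays between two positive constants, provided the arguments of the theta and gamma functions in $f$ keep a fixed relative distance from their zeros and poles. Following \cite{vdB}, we say that $f$ has \emph{first order behavior} $\fob$ and \emph{second order behavior} $\sob$ if
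\[
f\cdot q^{\frac12v^2\fob}\,\sob^{\,v}\asymp1.
\]
For $f=I$ we write $\fob(\alpha,\zeta)$ and $\sob(\alpha,\zeta)$. The latter is a monomial with real exponents in $x$, $q$, $z$ and the $u_r$. Only its absolute value matters, so branches of powers play no role.

By \cite{Spi} the integral of $I\,dz/2\pi iz$, over a contour separating the poles that accumulate at $0$ from those that accumulate at $\infty$, equals $2/((p;p)(q;q))$. This has first order behavior $0$ and second order behavior $1$, which explains the following terminology.

\begin{definition}
A value $\zeta$ is \emph{correct} for $\alpha$ if $\fob(\alpha,\zeta)=0$ and $\sob(\alpha,\zeta)=1$ for all $z$ and all $u_r$ with $u_1\cdots u_6=q$.
\end{definition}

We write $\{\tau\}$ for the fractional part of $\tau$, and $\tau_\pm=\max(\pm\tau,0)$, $\tau_\pm^2=(\tau_\pm)^2$. The unit vectors of $\R^6$ are $e_r$, and
\[
\rho=(\tfrac12,\ldots,\tfrac12),\qquad \Lambda=\Z^6\cup(\Z^6+\rho).
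\]
Finally, $\mathcal G$ is the group of those maps $\alpha\mapsto\pm\alpha+\lambda$, with $\lambda\in\Lambda$, that preserve $H$.

\section{Asymptotic behavior of the integrand}\label{secasym}
In this section we calculate $\fob$ and $\sob$, and show how they transform under $\mathcal G$. Define
\[
g(\tau)=\tfrac16\tau(\tau-1)(2\tau-1),\quad b(\tau)=\tfrac12\tau(\tau-1),\quad
G(\tau)=g(\tau)-g(\{\tau\}),\quad B(\tau)=b(\tau)-b(\{\tau\}).
\]
The functions $G$ and $B$ vanish on $[0,1]$ and satisfy $G(\tau+1)=G(\tau)+\tau^2$ and $B(\tau+1)=B(\tau)+\tau$. In particular
\begin{equation}\label{eqGB}
G(\tau)=(\tau-1)_+^2-\tau_-^2,\qquad B(\tau)=(\tau-1)_++\tau_-\qquad(-1\leq\tau\leq2).
\end{equation}
Write \eqref{eqI} as $\prod_j\Gamma(p^{\tau_j}y_j)^{\epsilon_j}$, with $\epsilon_j=1$ in the numerator and $\epsilon_j=-1$ in the denominator.

\begin{lemma}\label{lemasym}
We have
\[
\fob=\sum_j\epsilon_jG(\tau_j),\qquad \sob=x^{\fob}M,\qquad\text{where}\quad
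M=M(\alpha,\zeta)=\prod_j\Big(\frac{y_j}{\sqrt q}\Big)^{\epsilon_jB(\tau_j)}.
\]
Thus $\zeta$ is correct exactly when $\fob=0$ and $M$ is identically $1$.
\end{lemma}
\begin{proof}
The continuous function $|\theta(y;q)|\exp\big((\log|y/\sqrt q|)^2/(2\log|q|)\big)$ is invariant under $y\mapsto qy$. It is therefore bounded above, and bounded below away from its zeros. Replacing $y$ by $p^\tau y$ shows that $\theta(p^\tau y;q)$ has first and second order behavior $\tau^2$ and $x^{\tau^2}(y/\sqrt q)^\tau$. For $0\leq\tau\leq1$ the defining product gives $\Gamma(p^\tau y)\asymp1$. The difference equations of $\Gamma$, $G$ and $B$ now show that, for every $\tau$, the behaviors of $\Gamma(p^\tau y)$ are $G(\tau)$ and $x^{G(\tau)}(y/\sqrt q)^{B(\tau)}$. It remains to multiply over $j$.
\end{proof}

\begin{lemma}\label{lemsym}
Let $\alpha\mapsto\eta\alpha+\lambda$ belong to $\mathcal G$, with $\eta=\pm1$, and let $\mu\in\lambda_1+\Z$. Then
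\[
\fob(\eta\alpha+\lambda,\eta\zeta+\mu)=\eta\,\fob(\alpha,\zeta),\qquad
M(\eta\alpha+\lambda,\eta\zeta+\mu)=M(\alpha,\zeta).
\]
Moreover $\zeta\mapsto-\zeta$ preserves $\fob$ and replaces $z$ by $1/z$ in $M$. In particular all these maps preserve correctness.
\end{lemma}
\begin{proof}
We first show that the polynomial parts of $G$ and $B$ contribute nothing. Put $\sigma_k=\sum_r\alpha_r^k$. As $\sigma_1=1$, we have
\[
\sum_{r<s}g(\alpha_r+\alpha_s)=\tfrac23\sigma_3-\sigma_2+\tfrac13
=4\zeta^2+\sum_r\big[g(\alpha_r-\zeta)+g(\alpha_r+\zeta)\big].
\]
Since $g(2\zeta)+g(-2\zeta)=-4\zeta^2$, this says that $\sum_j\epsilon_jg(\tau_j)=0$. Next put $\kappa=\zeta^2+\frac12(1-\sigma_2)$. The exponents of $u_r$, $z$ and $q$ in $\prod_j(y_j/\sqrt q)^{\epsilon_jb(\tau_j)}$ are, respectively,
\begin{align*}
b(\alpha_r-\zeta)+b(\alpha_r+\zeta)-\sum_{s\neq r}b(\alpha_r+\alpha_s)&=\kappa,\\
\sum_r\big[b(\alpha_r-\zeta)-b(\alpha_r+\zeta)\big]+2\big[b(2\zeta)-b(-2\zeta)\big]&=4\zeta-4\zeta=0,\\
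-\tfrac12\big[(\sigma_2+6\zeta^2-1)-4\zeta^2-(2\sigma_2-2)\big]&=-\kappa.
\end{align*}
So this product is $(u_1\cdots u_6/q)^\kappa=1$. We conclude that
\[
\fob=-\sum_j\epsilon_jg(\{\tau_j\}),\qquad M=\prod_j(y_j/\sqrt q)^{-\epsilon_jb(\{\tau_j\})}.
\]
The substitution in the lemma replaces each $\tau_j$ by $\eta\tau_j$ modulo $\Z$. As $g(\{\tau\})$ is odd and $b(\{\tau\})$ is even, the two identities follow. The effect of $\zeta\mapsto-\zeta$ can be read off from \eqref{eqI}.
\end{proof}

\section{How to tile the parameter space}\label{sectiles}
In this section we define the tiles and prove that they tile $H$. Interiors are always taken in $H$.

\begin{definition}
Let $S\subset\{1,\ldots,6\}$ have $0$, $1$ or $3$ elements. The \emph{standard tile} $P_S$ is the convex hull of the vectors $e_r$ with $r\notin S$, together with
\begin{itemize}
\item no further vectors, if $S=\emptyset$;
\item the five vectors $\rho-e_a-e_r$ with $r\neq a$, if $S=\{a\}$;
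\item the three vectors $\rho-e_r-e_s$ with distinct $r,s\in S$, if $|S|=3$.
\end{itemize}
A \emph{tile} is the image of a standard tile under an element of $\mathcal G$. We put $\zeta_S(\alpha)=-\sum_{r\in S}\alpha_r$.
\end{definition}

The function $\zeta_S$ equals $0$ at the integer vertices of $P_S$ and $\frac12$ at its half-integer vertices. Inside $H$ the standard tiles are given by
\begin{equation}\label{eqineq}
\begin{aligned}
S=\emptyset:&\qquad \alpha_r\geq0\quad(1\leq r\leq6);\\
|S|=3:&\qquad \alpha_r+\alpha_s\leq0\quad(r<s\text{ in }S),\qquad \alpha_r+\alpha_s\leq1\quad(r<s\text{ outside }S);\\
S=\{a\}:&\qquad h_a(\alpha):=-2\alpha_a-\sum_{r\neq a}(\alpha_r+\alpha_a)_-\geq0.
\end{aligned}
\end{equation}
Indeed, in the first two cases the slack in each of the six inequalities is $1$ at one vertex and $0$ at the other five, so the slacks are the barycentric coordinates of a simplex. In the third case the five numbers $\alpha_r+\alpha_a$ are affine coordinates on $H$, with sum $1+4\alpha_a$. In these coordinates the vertices are the unit vectors and their negatives, and $\sum_{r\neq a}|\alpha_r+\alpha_a|=1-2h_a$. Thus $P_{\{a\}}$ is a cross polytope, with boundary $h_a=0$.

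For nonempty $S$ we will use an element $w_S\in\mathcal G$ that maps $P_S$ onto a standard tile $P_{S'}$:
\begin{equation}\label{eqw}
\begin{aligned}
S=\{a\}:&\qquad w_S(\alpha)=\rho-e_a-\alpha,&\quad S'&=S;\\
|S|=3:&\qquad w_S(\alpha)=\alpha-\rho+\textstyle\sum_{r\in S}e_r,&\quad S'&=S^c.
\end{aligned}
\end{equation}
In both cases $w_S$ sends the integer vertices of $P_S$ to the half-integer vertices of $P_{S'}$, and the half-integer vertices to the integer ones. Hence $\zeta_{S'}(w_S\alpha)=\frac12-\zeta_S(\alpha)$.

\begin{proposition}\label{proptiling}
The tiles cover $H$, and any two of them meet in a common, possibly empty, face. In particular distinct tiles have disjoint interiors.
\end{proposition}
\begin{proof}
Every $\mathcal G$-orbit in $H$ contains a point $\alpha$ of least Euclidean norm. Comparing it with $\alpha-e_r+e_s$, with $e_r+e_s-\alpha$ and with $\rho-e_r-\alpha$ gives
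\[
\alpha_r-\alpha_s\leq1,\qquad \alpha_r+\alpha_s\leq1,\qquad \alpha_r\geq-\tfrac14\qquad(r\neq s).
\]
Relabel so that $\alpha_1\geq\cdots\geq\alpha_6$. If $\alpha_6\geq0$ then $\alpha\in P_\emptyset$, and if $\alpha_4+\alpha_5\leq0$ then $\alpha\in P_{\{4,5,6\}}$. Otherwise $\alpha\in P_{\{6\}}$. Indeed, according as $0,1,\ldots,5$ of the sums $\alpha_r+\alpha_6$ with $r<6$ are negative, $h_6(\alpha)$ equals
\[
-2\alpha_6,\quad \alpha_5-\alpha_6,\quad \alpha_4+\alpha_5,\quad 1-\alpha_1-\alpha_2,\quad 1-\alpha_1+\alpha_6,\quad 1+2\alpha_6,
\]
and all of these are nonnegative. So the tiles cover $H$.

Now consider, on $H$, the function
\[
Q_S(\alpha)=|\alpha|^2-1-\zeta_S(\alpha)=\sum_{r\in S}\alpha_r^2+\sum_{r\notin S}\alpha_r(\alpha_r-1).
\]
On $\Lambda\cap H$ it is nonnegative and vanishes exactly at the vertices of $P_S$. For integer points this is clear from the last expression. For half-integer points it is clear once we write $Q_S$, for $|S|=0,1,3$ respectively, as
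\[
\tfrac12+\sum_r(\alpha_r^2-\tfrac14),\qquad
(\alpha_a+\tfrac12)^2+\sum_{r\neq a}(\alpha_r^2-\tfrac14),\qquad
\sum_{r\notin S}(\alpha_r-\tfrac12)^2+\sum_{r\in S}(\alpha_r^2-\tfrac14).
\]
Since $\mathcal G$ preserves $\Lambda\cap H$, every tile $P$ has a function $Q_P$ with the same property, equal to $|\alpha|^2$ plus an affine function. For two tiles $P$ and $P'$ the difference $Q_P-Q_{P'}$ is affine. It is $\leq0$ at the vertices of $P$ and $\geq0$ at those of $P'$, with equality exactly at the common vertices. Hence $P\cap P'$ is the convex hull of the common vertices, and is a face of both.
\end{proof}

Let us match the tiles with those of \cite[Definition 12.1]{vdB}. Let $\beta,\gamma\in\Lambda$ have coordinate sums $0$ and $2$ respectively,\footnote{The condition on $\gamma$ is printed in \cite{vdB} as $\gamma\cdot\rho=2$. The vertices lie in $H$ only if it is read as $\sum_r\gamma_r=2$.} and let $|T|=3$. The polytopes defined there are
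\begin{gather*}
P_{I,\beta}=\beta+P_\emptyset,\qquad \hat P_{I,\gamma}=\gamma-P_\emptyset,\qquad P_{II,\beta,a}=\beta+P_{\{a\}},\\
P_{III,\beta,T}=\beta+P_{T^c},\qquad \hat P_{III,\gamma,T}=\gamma-P_{T^c}.
\end{gather*}
By \eqref{eqw} the tile $\gamma-P_{\{a\}}$ is a translate of $P_{\{a\}}$, and in type $III$ it suffices to take $\beta,\gamma\in\Z^6$. With this restriction the list contains every tile. It contains none twice, as one sees from the barycenters, which for the standard tiles are permutations of $(\frac16^6)$, $(\frac14^5,-\frac14)$ and $(\frac5{12}^3,-\frac1{12}^3)$. Here an exponent denotes a repeated entry.

\section{The integrand on a standard tile}\label{secone}
This section treats all standard tiles at once, for $\zeta$ between $\zeta_S(\alpha)$ and $\frac12$.

\begin{proposition}\label{propmain}
Let $\alpha\in P_S$, and put $\zeta_0=\zeta_S(\alpha)$ and $\omega=\min(\frac12,1-\max_r\alpha_r)$. Then $0\leq\zeta_0\leq\omega$, and the following hold.
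\begin{enumerate}
\item We have $\fob(\alpha,\zeta_0)=0$. Moreover $M(\alpha,\zeta_0)$ equals $1$ if $P_S$ is a simplex, and $(u_a/z)^{h_a(\alpha)}$ if $S=\{a\}$.
\item The function $\fob(\alpha,\cdot)$ is nondecreasing on $[\zeta_0,\omega]$ and constant on $[\omega,\frac12]$. If $\alpha$ is an interior point of $P_S$, then $\zeta_0<\omega$ and the function is strictly increasing on $[\zeta_0,\omega]$.
\item No $\zeta\in(\zeta_0,\frac12]$ is correct.
\end{enumerate}
\end{proposition}
\begin{proof}
The affine inequalities
\begin{equation}\label{eqbounds}
0\leq\zeta_0\leq\tfrac12,\qquad -\zeta_0\leq\alpha_r\leq1-\zeta_0,\qquad -1\leq\alpha_r+\alpha_s\leq1\quad(r\neq s)
\end{equation}
hold at the vertices of $P_S$, and therefore on $P_S$. They give $\zeta_0\leq\omega$. Each of $\zeta_0\leq\frac12$ and $\alpha_r\leq1-\zeta_0$ is strict at some vertex, so $\zeta_0<\omega$ in the interior.

Relabel so that $\alpha_1$ is the largest coordinate and $\alpha_6$ the smallest. By \eqref{eqbounds} we have $\alpha_r\leq\omega$ for $r\geq2$. For $\zeta_0\leq\zeta\leq\frac12$ all $\tau_j$ lie in $[-1,2]$ and all $\alpha_r+\zeta$ are nonnegative. The only $\tau_j$ that can exceed $1$ is $\alpha_1+\zeta$, and $(\alpha_1+\zeta-1)_+=(\zeta-\omega)_+$. Thus Lemma \ref{lemasym} and \eqref{eqGB} give
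\begin{align}
\fob(\alpha,\zeta)&=4\zeta^2+\sum_{r<s}(\alpha_r+\alpha_s)_-^2-\sum_r(\zeta-\alpha_r)_+^2+(\zeta-\omega)_+^2,\label{eqF}\\
M(\alpha,\zeta)&=\Big(\frac{z^2}{\sqrt q}\Big)^{-2\zeta}
\prod_{r<s}\Big(\frac{u_ru_s}{\sqrt q}\Big)^{-(\alpha_r+\alpha_s)_-}
\prod_r\Big(\frac{u_rz}{\sqrt q}\Big)^{(\zeta-\alpha_r)_+}
\cdot\Big(\frac{u_1}{z\sqrt q}\Big)^{(\zeta-\omega)_+}.\label{eqM}
\end{align}

(1) Take $\zeta=\zeta_0$, so that $(\zeta-\omega)_+=0$. If $S=\emptyset$, every term in \eqref{eqF} and every exponent in \eqref{eqM} is zero.

Let $S=\{a\}$. The sums $\alpha_r+\alpha_s$ with distinct $r,s\neq a$ are nonnegative, as they are so at the vertices. Further $(\zeta_0-\alpha_r)_+$ equals $(\alpha_r+\alpha_a)_-$ for $r\neq a$, and $2\zeta_0$ for $r=a$. So the terms of \eqref{eqF} cancel in pairs, and the same pairs in \eqref{eqM} give
\[
M=(u_a/z)^{2\zeta_0}\prod_{r\neq a}(z/u_a)^{(\alpha_r+\alpha_a)_-}=(u_a/z)^{h_a(\alpha)}.
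\]

Let $|S|=3$. Inspection of the vertices gives $|\alpha_r|\leq\zeta_0$ for $r\in S$ and $\alpha_r\geq\zeta_0$ for $r\notin S$, so only indices in $S$ contribute. For $r\in S$ put $c_r=\zeta_0+\alpha_r\geq0$, and let $s,t$ be the other two elements of $S$. Then $(\alpha_s+\alpha_t)_-=c_r$, $\zeta_0-\alpha_r=c_s+c_t$ and $2\zeta_0=c_r+c_s+c_t$. Hence
\[
\fob=4\zeta_0^2+\sum_{r\in S}\big[(\zeta_0+\alpha_r)^2-(\zeta_0-\alpha_r)^2\big]=0,\qquad
M=\prod_{r\in S}\Big(\frac{u_sz\cdot u_tz}{z^2\cdot u_su_t}\Big)^{c_r}=1.
\]

(2) Consider
\[
D(\zeta)=\frac12\frac{\partial}{\partial\zeta}\fob(\alpha,\zeta)=4\zeta-\sum_r(\zeta-\alpha_r)_++(\zeta-\omega)_+.
\]
For $\omega\leq\zeta\leq\frac12$ the five terms $(\zeta-\alpha_r)_+$ with $r\geq2$ add up to $5\zeta-1+\alpha_1$, so
\[
D(\zeta)=(1-\alpha_1-\omega)-(\zeta-\alpha_1)_+=0.
\]
Indeed, either $\alpha_1\geq\frac12$ and both terms vanish, or $\alpha_1<\frac12$ and $\zeta=\omega=\frac12$. Next, $-D$ is the exponent of $z$ in \eqref{eqM}. By (1), therefore, $D(\zeta_0)$ is $0$ for a simplex and $h_a(\alpha)\geq0$ for a cross polytope. On $[\zeta_0,\omega]$ the function $D$ is concave, and we have just seen that it is nonnegative at both ends. Hence it is nonnegative throughout.

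Suppose $\alpha$ is an interior point. In a cross polytope $D(\zeta_0)=h_a(\alpha)>0$. In a simplex $\alpha_r>\zeta_0$ for $r\notin S$, so $D$ has slope $4-|S|>0$ just to the right of $\zeta_0$. In either case $D$ is positive somewhere on $[\zeta_0,\omega]$, and so by concavity on all of $(\zeta_0,\omega)$.

(3) Suppose $\zeta_0<\zeta\leq\frac12$ and $\fob(\alpha,\zeta)=0$. By (1) and (2), $D$ vanishes on $[\zeta_0,\zeta]$. In particular $D(\zeta_0)=0$, which gives $M(\alpha,\zeta_0)=1$. Also $\alpha_6\leq\zeta_0$, since otherwise $D$ would be positive just to the right of $\zeta_0$. Now take $z=1$, $u_1=\cdots=u_5=q^{1/2}$ and $u_6=q^{-3/2}$ in \eqref{eqM}. We obtain
\[
M(\alpha,\zeta)=\frac{M(\alpha,\zeta)}{M(\alpha,\zeta_0)}=q^{\zeta-\zeta_0}\,q^{-2(\zeta-\zeta_0)}=q^{\zeta_0-\zeta},
\]
whose absolute value is not $1$.
\end{proof}

\section{The correct value of $\zeta$ and the extrema of the integrand}\label{secmain}
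We can now prove the main theorem. By Lemma \ref{lemsym} both $\fob$ and correctness are invariant under $\zeta\mapsto\zeta+1$ and $\zeta\mapsto-\zeta$, and values of $\zeta$ are given modulo these maps.

\begin{theorem}[{\cite[Theorem 12.3]{vdB}}]\label{thmmain}
The polytopes in the table below tile $H$. Let $\alpha$ be any point of one of them, and let $\zeta_*$ be the entry in the second column.
\begin{enumerate}
\item We have $\fob(\alpha,\zeta_*)=0$, and no value other than $\zeta_*$ is correct.
\item The value $\zeta_*$ is correct on every simplex. On $P_{II,\beta,a}$ we have $\sob(\alpha,-\alpha_a)=(u_a/z)^{h_a(\alpha-\beta)}$, so there $\zeta_*$ is correct exactly when $h_a(\alpha-\beta)=0$, that is, on the boundary.
\item The function $\fob(\alpha,\cdot)$ attains its maximum and its minimum at the values in the last two columns.
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.3}
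\begin{tabular}{ll|c|cc}
Tile & & $\zeta_*$ & Maximum & Minimum\\
\hline
$P_{I,\beta}$ & $\beta\in\Z^6$ & $0$ & $\frac12$ & $0$\\
$P_{I,\beta}$ & $\beta\in\Z^6+\rho$ & $\frac12$ & $0$ & $\frac12$\\
$\hat P_{I,\gamma}$ & $\gamma\in\Z^6$ & $0$ & $0$ & $\frac12$\\
$\hat P_{I,\gamma}$ & $\gamma\in\Z^6+\rho$ & $\frac12$ & $\frac12$ & $0$\\
$P_{III,\beta,T}$ & $\beta\in\Z^6$ & $\sum_{r\in T}\alpha_r$ & $0$ or $\frac12$ & $\zeta_*$\\
$\hat P_{III,\gamma,T}$ & $\gamma\in\Z^6$ & $\sum_{r\in T}\alpha_r$ & $\zeta_*$ & $0$ or $\frac12$\\
$P_{II,\beta,a}$ & $\beta\in\Z^6$ & $\alpha_a$ & $\frac12$ & $0$\\
$P_{II,\beta,a}$ & $\beta\in\Z^6+\rho$ & $\alpha_a$ & $0$ & $\frac12$
\end{tabular}
\end{center}
\end{theorem}

The equation $h_a=0$ in (2) is the extra condition of \cite[Corollary 11.4]{vdB}, from which the correct values are read off in that article. It is not repeated in the printed statement of \cite[Theorem 12.3]{vdB}, but it has to be understood there, as the second example below shows. Part (3) is stated in \cite{vdB} for interior points, and holds here on the closed tiles.

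\begin{proof}
The tiling is Proposition \ref{proptiling}. For the rest, first let $\alpha\in P_S$ and $\zeta_0=\zeta_S(\alpha)$. It suffices to consider $0\leq\zeta\leq\frac12$. Proposition \ref{propmain} covers $[\zeta_0,\frac12]$, which is the whole interval if $S=\emptyset$. For nonempty $S$ we apply the map
\[
(\alpha,\zeta)\mapsto(w_S\alpha,\tfrac12-\zeta),
\]
with $w_S$ as in \eqref{eqw}. It takes $[0,\zeta_0]$ to $[\zeta_{S'}(w_S\alpha),\frac12]$, where Proposition \ref{propmain} applies again. By Lemma \ref{lemsym} it preserves correctness, and it preserves $\fob$ if $|S|=3$ and negates $\fob$ if $|S|=1$.

Hence no $\zeta\neq\zeta_0$ in $[0,\frac12]$ is correct. If $|S|\leq1$, then $\fob(\alpha,\cdot)$ is nondecreasing on $[0,\frac12]$, so it has its minimum at $0$ and its maximum at $\frac12$. If $|S|=3$, it is nonincreasing up to $\zeta_0$ and nondecreasing afterwards, so it has its minimum at $\zeta_0$ and its maximum at $0$ or $\frac12$. Together with Proposition \ref{propmain}(1) this proves the theorem for the standard tiles.

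In general $\alpha=\eta\alpha'+\lambda$ with $\alpha'\in P_S$, where $(\eta,\lambda)$ is $(1,\beta)$ or $(-1,\gamma)$. By Lemma \ref{lemsym} the conclusions for $\alpha'$ carry over under $\zeta\mapsto\eta\zeta+\lambda_1$. The values $0$ and $\frac12$ are exchanged if $\lambda\notin\Z^6$, and maxima and minima are exchanged if $\eta=-1$. The value $\zeta_S(\alpha')$ becomes
\[
\eta\zeta_S(\alpha')+\lambda_1\equiv-\sum_{r\in S}\alpha_r+(|S|+1)\lambda_1\pmod{\Z}.
\]
Modulo $\Z$ this is $\lambda_1$ for $S=\emptyset$, it is $-\alpha_a$ for $S=\{a\}$, and it is $\sum_{r\in T}\alpha_r$ for $S=T^c$. This gives all eight rows.
\end{proof}

At interior points the strict monotonicity in Proposition \ref{propmain}(2), applied to $\alpha$ and to $w_S\alpha$, also identifies all the extremal $\zeta\in[0,\frac12]$. Let $\alpha_1\geq\cdots\geq\alpha_6$. In the interiors of $P_\emptyset$, $P_{\{6\}}$ and $P_{\{4,5,6\}}$ the minimum is attained exactly on $\{0\}$, $[0,(\alpha_5)_-]$ and $\{\zeta_0\}$, respectively. The maximum is attained exactly on $[\omega,\frac12]$ in the first two cases, and on one or both of $[0,(\alpha_4)_+]$ and $[\omega,\frac12]$ in the third. This recovers the intervals of constancy in \cite[Theorem 10.3]{vdB}.

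We close with two examples. The vector $\alpha=(-1,0,\frac12^4)$, which leads to the ${}_6\psi_6$ summation in \cite{vdB}, equals $\gamma-(\frac12^2,0^4)$ with $\gamma=(-\frac12,\frac12^5)$. It therefore lies in $\hat P_{I,\gamma}$, and its correct value is $\frac12$. From \eqref{eqF}, \eqref{eqM} and Lemma \ref{lemsym} we find $\fob(\alpha,\zeta)=0$ and $\sob(\alpha,\zeta)=(u_1u_2)^{\zeta-1/2}$ for all $0\leq\zeta\leq\frac12$. So here the correct value is singled out by the second order behavior alone.

The center $\alpha=(\frac14^5,-\frac14)$ of $P_{\{6\}}$ has $\zeta_0=\frac14$. At this value the only factors of \eqref{eqI} with $\tau_j\notin[0,1]$ form the quotient $\Gamma(p^{-1/2}u_6z)/\Gamma(p^{-1/2}z^2)$. Its first order behavior is $0$, but its second order behavior is $(u_6/z)^{1/2}$. Thus the condition on the cross polytopes in Theorem \ref{thmmain}(2) cannot be dropped.

\end{document}
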